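\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathrsfs,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newtheorem*{claim}{Claim}
\newtheorem{constr}[thm]{Construction}
\newtheorem{warn}[thm]{Warning}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cat}[1]{\textbf{\textup{#1}}}
\newcommand{\op}{{\textup{op}}}
\newcommand{\co}{{\textup{co}}}
\newcommand{\gp}{{\textup{gp}}}
\newcommand{\id}{{\textup{id}}}
\newcommand{\h}{\textup{h}}
\newcommand{\nerve}{\textup{N}}
\newcommand{\blank}{{\textup{--}}}
\newcommand{\Fun}{\textup{Fun}}
\newcommand{\Map}{\textup{Map}}
\newcommand{\Rep}{\textup{Rep}}
\newcommand{\Fam}{\textup{Fam}}
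\newcommand{\Perf}{\textup{Perf}}
\newcommand{\CMon}{\cat{CMon}}
\newcommand{\Sp}{\cat{Sp}}
\newcommand{\St}{\cat{St}}
\newcommand{\PrL}{\cat{Pr}^{\textup{L}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\colim}{\mathop{\textup{colim}}}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\D}{\mathscr D}
\newcommand{\E}{\mathscr E}
\newcommand{\M}{\mathscr M}
\newcommand{\N}{\mathscr N}
\newcommand{\sP}{\mathscr P}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sS}{\mathscr S}
\newcommand{\X}{\mathscr X}

\begin{document}
\title[Reconstruction and Unicity of Homotopy Theories]{Reconstruction and Unicity of\\ Stable and Cocomplete Homotopy Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an idempotent complete stable (or additive) quasi-category can be recovered from its space of objects and the direct sum, up to reversing the arrows in one direct factor. We deduce that, for uncountable regular $\kappa$, an action of the $\kappa$-cocomplete stable quasi-categories on a presentable quasi-category is a property and not a structure. We also obtain analogues of To\"en's unicity theorem for stable quasi-categories and dg categories and, by a separate argument, for cofibration categories.
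\end{abstract}
\maketitle

\section*{Introduction}
A homotopy theory can be given in several ways: through \emph{homotopical algebra}, as a cofibration category or model category; through \emph{higher category theory}, for instance as a quasi-category; or as a \emph{derivator}. In the stable world one can add spectral categories and dg categories to this list. There are many functors comparing these notions, often several with the same source and target, and one needs to know that it does not matter which of them is used.

Within higher category theory To\"en \cite{toen} settled this once and for all: the homotopy theory of quasi-categories has just two autoequivalences, the identity and $\sC\mapsto\sC^\op$. Lenz \cite{lenz} asked whether the standard constructions relating the other approaches are compatible too. He verified that Szumi\l{}o's passage from cofibration categories to cocomplete quasi-categories respects homotopy prederivators. Verifications of this kind treat one functor at a time. A version of To\"en's theorem for cocomplete, stable, or linear homotopy theories would take care of all equivalences between models at once.

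The difficulty is that such an equivalence only knows about functors and natural \emph{equivalences} between them. From these one can hope to read off the space of objects of a homotopy theory and the operation of forming sums, but there is no evident trace of its non-invertible morphisms. To\"en finds them by first recognizing the posets among all quasi-categories. No non-zero stable quasi-category is a poset, so this approach has no stable analogue. We are therefore led to the following question: \emph{how much of a stable homotopy theory is remembered by its weak equivalences and its sums?}

\subsection*{Own results}
The answer is that everything is remembered except the direction of the arrows. Write $\iota\A$ for the maximal Kan complex in an additive quasi-category $\A$, regarded as an $E_\infty$-monoid under direct sum. Inverting equivalences identifies $\iota\A$ with $\iota(\A^\op)$. Our main result is Theorem~\ref{thm:main}:

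\begin{thm*}
Let $\A,\B$ be additive quasi-categories, with $\B$ idempotent complete. Then $(F_+,F_-)\mapsto\iota F_+\oplus\iota F_-$ defines an equivalence
\begin{equation*}
\iota\Fun^\oplus(\A,\B)\times\iota\Fun^\oplus(\A^\op,\B)\xrightarrow{\ \simeq\ }\Map_{E_\infty}(\iota\A,\iota\B).
\end{equation*}
If $\A$ is idempotent complete as well, then every $E_\infty$-equivalence $\iota\A\simeq\iota\B$ comes from a decomposition $\A\simeq\A_+\times\A_-$ and an equivalence $\A_+\times\A_-^\op\simeq\B$.
\end{thm*}

Thus a stable cofibration category, with all its mapping spectra and its derivator, is determined up to this sign by its symmetric monoidal category of weak equivalences (Corollary~\ref{cor:cof}).

The theorem has a consequence one categorical level higher. For a regular cardinal $\kappa$ let $\St_\kappa$ be the quasi-category of small idempotent complete stable quasi-categories with $\kappa$-small colimits. Presentable $\St_\kappa$-modules are a form of ``stable $(\infty,2)$-categories.'' We show in Theorem~\ref{thm:square} and Corollary~\ref{cor:automatic} that their non-invertible $2$-cells are no additional data:

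\begin{thm*}
In $\PrL$ we have $\St_\omega\otimes\St_\omega\simeq\St_\omega\times\St_\omega$, and $\St_\kappa\otimes\St_\kappa\simeq\St_\kappa$ for $\kappa>\omega$. In the latter case a presentable quasi-category admits at most one $\St_\kappa$-module structure, and every cocontinuous functor between presentable modules is linear in a unique way.
\end{thm*}

Finally we obtain the desired unicity theorems. Parts (1) and (2) below follow from the above, while (3) is proven independently.

\begin{thm*}
\begin{enumerate}
\item Every autoequivalence of $\St_\omega$ is equivalent to the identity or to $\sC\mapsto\sC^\op$.
\item Let $k,l$ be commutative rings with connected spectrum. Every equivalence between the Morita homotopy theories of dg categories over $k$ and over $l$ is composed of a ring isomorphism $k\cong l$, the tensor product with a derived Azumaya algebra, and possibly $\sC\mapsto\sC^\op$.
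\item The homotopy theories of cocomplete and of presentable quasi-categories have contractible spaces of autoequivalences. In particular, Szumi\l{}o's equivalence is the only one between cofibration categories and cocomplete quasi-categories.
\end{enumerate}
\end{thm*}

\subsection*{Previous results}
To\"en's theorem has been extended to $(\infty,n)$-categories by Barwick and Schommer-Pries \cite{bsp} and to $\infty$-operads by Ara, Groth, and Guti\'errez \cite{agg}. Our proof of (3) follows the same overall plan of recognizing the simplices. Uniqueness results like those of Schwede and Shipley \cite{ss}, or Arlin's embedding of small quasi-categories into prederivators \cite{arlin}, are complementary to ours: there one keeps the non-invertible morphisms and discards the higher homotopies. The model for our second theorem is Lurie's result that spectra form an idempotent algebra in $\PrL$ \cite[Section 4.8.2]{ha}; see \cite{ggn,csy} for further such algebras.

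The main theorem has two algebraic ancestors. One is the description of isomorphisms between general linear groups over rings by Golubchik--Mikhalev and Zelmanov \cite{gm,zelmanov}, where the same splitting into a covariant and a contravariant part occurs. The other is the computation of the stable homology of these groups with twisted coefficients, cf.~\cite{dm,scorichenko,djament}. Proposition~\ref{prop:counit} is a homotopical relative of Scorichenko's theorem, and its proof adapts a shearing argument of Quillen \cite{grayson}. The $1$-categorical Lemma~\ref{lemma:discrete} is closely related to the degree one case of Djament and Vespa's classification of polynomial functors \cite{dv}, and we claim no novelty for it. We are not aware of earlier proofs of the three theorems above.

\subsection*{Technical assumptions}
We work with a sequence $\mathbf U\in\mathbf V\in\cdots$ of Grothendieck universes. Statements about small quasi-categories hold in each of them, so they apply to large quasi-categories as well. Limits, colimits, and uniqueness assertions are meant in the homotopical sense.

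\section{A short review of additive homotopy theory}

\subsection{Some terminology}
Our references for quasi-categories are \cite{htt,ha}. We write $\sS$ and $\Sp$ for the quasi-categories of spaces and spectra, $\h\sC$ for the homotopy category of $\sC$, and $|\sC|$ for its classifying space. The \emph{Rezk nerve} $\sC\mapsto\Map([\bullet],\sC)$ identifies quasi-categories with complete Segal spaces, and its left adjoint preserves finite products \cite{rezk,jt}.

A pointed quasi-category is \emph{semiadditive} if finite coproducts and products exist and agree. It is \emph{additive} if moreover its homotopy category is additive. We write $\Fun^\oplus$ for the functors preserving finite sums and call these \emph{additive}. The quasi-category $\CMon$ of commutative (i.e.~$E_\infty$-)monoids in $\sS$ is semiadditive, and its sifted colimits are computed in $\sS$.

\begin{prop}\label{prop:lift}
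Let $\mathscr Y$ be semiadditive and let $\mathscr Z$ have finite products. Then finite product preserving functors $\mathscr Y\to\CMon(\mathscr Z)$ and $\mathscr Y\to\mathscr Z$ form equivalent quasi-categories via the forgetful functor.
\begin{proof}
Cf.~\cite[Corollary 2.5]{ggn}.
\end{proof}
\end{prop}

Grouplike commutative monoids are the same as connective spectra. Their inclusion into $\CMon$ has a left adjoint $M\mapsto M^\gp$.

\begin{thm}[Group Completion Theorem]\label{thm:gp}
For $M\in\CMon$ the canonical map $H_*(M;\mathbb Z)[(\pi_0M)^{-1}]\to H_*(M^\gp;\mathbb Z)$ is an isomorphism.
\begin{proof}
Cf.~\cite{ms}.
\end{proof}
\end{thm}

\subsection{Additive and stable quasi-categories}
Small quasi-categories with finite coproducts, and functors preserving these, form a semiadditive quasi-category $\cat{Cat}^\amalg$. The same holds for its full subcategories of additive and of idempotent complete additive quasi-categories. We denote the last one by $\cat{Add}$.

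By Proposition~\ref{prop:lift} the maximal Kan complex lifts to a functor $\iota\colon\cat{Cat}^\amalg\to\CMon$, with addition given by the coproduct. For the same reason, inversion defines a natural involutive equivalence $\iota\A\simeq\iota(\A^\op)$ of commutative monoids for additive $\A$. We will suppress it from the notation.

\begin{rk}\label{rk:yoneda}
For additive $\B$ the Yoneda embedding lifts to a fully faithful additive functor $\B\to\Fun(\B^\op,\Sp)$, cf.~\cite[Section C.1.5]{sag}. If $\B$ is idempotent complete, its essential image is closed under retracts.
\end{rk}

The morphisms of $\St_\kappa$ are the functors preserving $\kappa$-small colimits, so that $\St_\kappa$ is a non-full subcategory of $\cat{Add}$. It is semiadditive, and its limits are those of the underlying quasi-categories. It is presentable and closed symmetric monoidal, the unit $\one$ consisting of the $\kappa$-compact spectra and the internal hom $\Fun^\kappa(\sC,\D)$ of the functors preserving $\kappa$-small colimits, cf.~\cite[Section 4.8]{ha} and \cite[Section 3.1]{bgt}. On $\St_\omega$, passing to opposites is a symmetric monoidal autoequivalence.

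\subsection{Cofibration categories}
As in \cite{lenz}, our cofibration categories have all objects cofibrant and satisfy the axioms on small coproducts and sequential colimits. We write $w\sC$ for the subcategory of weak equivalences and $\nerve_f(\sC)$ for Szumi\l{}o's quasi-category of frames. Let $\cat{QCAT}_!$ be the quasi-category of $\mathbf V$-small quasi-categories with $\mathbf U$-small colimits and cocontinuous functors.

\begin{thm}[Szumi\l{}o, Kapulkin, Cisinski]\label{thm:frames}
\begin{enumerate}
\item The functor $\nerve_f$ induces an equivalence from the quasi-localization of the category of cofibration categories to $\cat{QCAT}_!$.
\item For every cofibration category $\sC$ there is an equivalence $|w\sC|\simeq\iota\nerve_f(\sC)$ of commutative monoids, where $w\sC$ is symmetric monoidal under coproducts.
\end{enumerate}
\begin{proof}
By \cite[Theorem 4.9]{szumilo}, $\nerve_f$ is a weak equivalence of fibration categories. These induce equivalences of quasi-localizations \cite[Section 7.6]{cisinski}, which gives (1).

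For (2), recall that $\nerve_f(\sC)$ is the quasi-localization of $\sC$ by \cite{ks}, and that $w\sC$ is saturated \cite[Theorem 7.2.7]{rb}. The localization functor preserves finite coproducts and induces $|w\sC|\simeq\iota\nerve_f(\sC)$ by \cite[Sections 7.5 and 7.6]{cisinski}.
\end{proof}
\end{thm}

\section{Quillen's category of summands}
In this section we turn maps of commutative monoids into plain functors. For this we use the category $\langle S,S\rangle$ from \cite{grayson}.

\begin{constr}
Let $M\in\CMon$, and let $B_\bullet M$ be the bar construction for the translation action of $M$ on itself. Thus $B_nM=M^{n+1}$, and the $i$-th vertex of $(x,z_1,\dots,z_n)$ is $x+z_1+\cdots+z_i$. This is a Segal space, and we write $\langle M\rangle$ for the associated quasi-category. A morphism $x\to y$ in it consists of a complement $z$ and a path $x+z\simeq y$.

The functor $\langle\blank\rangle$ preserves sifted colimits and finite products. In particular $\langle M\rangle$ is symmetric monoidal by Proposition~\ref{prop:lift}. Its unit $0$ is initial, so there are natural maps $x\to x+y\gets y$.
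\end{constr}

\begin{constr}
Let $\B\in\cat{Cat}^\amalg$. If $X\amalg Y$ is initial, then so are $X$ and $Y$. Hence the invertible elements of $\iota\B$ form a contractible space, and $B_\bullet(\iota\B)$ is complete. We define a natural functor $p\colon\langle\iota\B\rangle\to\B$ on Rezk nerves by
\begin{equation*}
(X,Z_1,\dots,Z_n)\longmapsto(X\to X\amalg Z_1\to\cdots\to X\amalg Z_1\amalg\cdots\amalg Z_n).
\end{equation*}
No higher coherences have to be supplied here. Indeed, as functors of $\B$ both sides are corepresented by ordinary categories, namely the free finite coproduct completions of the set $\{0,\dots,n\}$ and of $[n]$. By the Yoneda Lemma it is therefore enough to specify the simplicial map for ordinary categories $\B$, where it is the evident one. By Proposition~\ref{prop:lift}, $p$ is symmetric monoidal.
\end{constr}

\begin{defi}
A \emph{representation} of $M$ in $\B$ is a functor $G\colon\langle M\rangle\to\B$ such that $G(0)$ is initial and all the maps $G(x)\amalg G(y)\to G(x+y)$ are equivalences. These span a full subcategory $\Rep(M,\B)\subset\Fun(\langle M\rangle,\B)$.
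\end{defi}

\begin{prop}\label{prop:rep}
The assignment $f\mapsto p\circ\langle f\rangle$ defines a natural equivalence
\begin{equation*}
\Map_{\CMon}(M,\iota\B)\to\iota\Rep(M,\B).
\end{equation*}
\begin{proof}
Assume first that $M$ is free on a space $K$. Then $M=\iota\Fam(K)$, where the free finite coproduct completion $\Fam(K)$ consists of finite sets $I$ with a map $I\to K$. An injection of finite sets has a unique complement. Therefore $p$ identifies $\langle M\rangle$ with the wide subcategory of $\Fam(K)$ given by the injections. The one-element sets span a copy of $K$, and its slice over an object $I\to K$ is the set $I$. It follows that the representations are precisely the functors left Kan extended from $K$. Hence restriction to $K$ identifies both sides with $\Map(K,\B)$.

A general $M$ is the realization of a simplicial object $M_\bullet$ of free commutative monoids, and then $\langle M\rangle\simeq\colim\langle M_\bullet\rangle$. As $\pi_0M_0\to\pi_0M$ is surjective, a functor on $\langle M\rangle$ is a representation if and only if its restrictions to all $\langle M_n\rangle$ are. So both sides take this colimit to a limit, and the claim follows from the free case.
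\end{proof}
\end{prop}

\section{The reconstruction result}
We fix a small additive quasi-category $\A$. Applying the above to $\A$ and to $\A^\op$ gives two functors
\begin{equation*}
p=p_+\colon\langle\iota\A\rangle\to\A\qquad\text{and}\qquad p_-\colon\langle\iota\A\rangle\to\A^\op.
\end{equation*}
They send $X\to X\oplus Z$ to the inclusion and to the projection, respectively.

\subsection{Covariant functors}
Write $p_!$ for left Kan extension along $p$. The following is the key step of the proof.

\begin{prop}\label{prop:counit}
Let $F\colon\A\to\sS$ preserve finite products, and assume that all values of $F$ are connected. Then the counit $p_!p^*F\to F$ is an equivalence.
\begin{proof}
Fix $B\in\A$ and let $\A_F\to\A$ be the left fibration classified by $F$. By the pointwise formula, $(p_!p^*F)(B)$ is the classifying space $C$ of
\begin{equation*}
\E\mathrel{:=}\A_F\times_{\A}\langle\iota\A\rangle\times_{\A}\A_{/B}.
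\end{equation*}
The objects of $\E$ are triples $(X,x,b)$ with $x\in F(X)$ and $b\colon X\to B$, and the counit $\epsilon\colon C\to F(B)$ sends such a triple to $b_*x$. It has the section
\begin{equation*}
s\colon F(B)\to C,\qquad y\mapsto(B,y,\id).
\end{equation*}
We will show that $s$ is an equivalence.

The quasi-category $\A_F$ has finite products, $\A_{/B}$ has finite coproducts, and the projections to $\A$ preserve these. As the cartesian and the cocartesian monoidal structure on $\A$ agree, $\E$ is a pullback of symmetric monoidal functors. Its sum is
\begin{equation*}
(X,x,b)+(X',x',b')=\big(X\oplus X',(x,x'),(b,b')\big).
\end{equation*}
In particular $Q\mathrel{:=}\iota\E$ and $C$ are commutative monoids, and the canonical map $q\colon Q\to C$ is a map of such.

Let $\E^0$ and $N\mathrel{:=}\iota\E^0$ be obtained in the same way from the constant functor $*$. The maps $*\simeq F(0)\to F\to *$ exhibit $\E^0$ as a symmetric monoidal retract of $\E$, embedded via $(X,b)\mapsto(X,0,b)$. The zero object is initial in $\E^0$, so $|\E^0|\simeq*$. Since the values of $F$ are connected, $\E^0\to\E$ is essentially surjective. Hence $C$ is connected, and in particular grouplike.

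\begin{claim}
The map $q$ is surjective on integral homology.
\begin{proof}
Let $\E_\bullet$ be the Rezk nerve of $\E$, a simplicial commutative monoid. A point of $\E_n$ consists of $X,Z_1,\dots,Z_n\in\A$, a point of $F(X)$, and a map $X\oplus Z_1\oplus\cdots\oplus Z_n\to B$. Let $K_n\simeq N^n$ be the fiber over $0$ of the initial vertex map $\E_n\to\E_0=Q$. Then the degeneracy and the inclusion add up to an equivalence $Q\times K_n\to\E_n$. Likewise $N\times K_n\simeq\E^0_n$, with the same $K_n$. Therefore the canonical map $Q\amalg_N\E^0_n\to\E_n$ from the pushout in $\CMon$ is an equivalence. Passing to realizations and using $|\E^0|\simeq*$, we see that $N\to Q\to C$ is a cofiber sequence in $\CMon$.

Thus $N^\gp\to Q^\gp\to C$ is a cofiber sequence of connective spectra. Its first map has a retraction, so its second map has a section and is surjective on homology. By Theorem~\ref{thm:gp}, each class in $H_*(Q^\gp)$ is a translate of a class coming from $H_*(Q)$. Translations act trivially on $H_*(C)$ because $C$ is connected, which proves the claim.
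\end{proof}
\end{claim}

Now consider the shear automorphisms $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ of $X\oplus X$ and $\left(\begin{smallmatrix}1&0\\b&1\end{smallmatrix}\right)$ of $X\oplus B$. They yield equivalences
\begin{align}
(X,x,0)+(X,0,0)&\simeq(X,x,0)+(X,x,0),\label{eq:shear1}\\
(X,x,b)+(B,0,\id)&\simeq(X,x,0)+(B,b_*x,\id).\label{eq:shear2}
\end{align}
We can form these shears for the tautological family of triples over $Q$, working in the additive quasi-category $\Fun(Q,\A)$. Hence (\ref{eq:shear1}) and (\ref{eq:shear2}) are homotopies between maps of spaces $Q\to Q$. We do not need them to be compatible with addition.

Compose with $q$ and compute in the abelian group $[Q,C]$ of homotopy classes, recalling that $q$ is null on $N$. Then (\ref{eq:shear1}) shows that $(X,x,b)\mapsto q(X,x,0)$ is null, after which (\ref{eq:shear2}) shows that $q\simeq s\epsilon q$. By the claim, $s$ is thus surjective on homology. It is also injective, since $\epsilon s\simeq\id$. Both $F(B)$ and $C$ are connected $H$-spaces, hence simple, so $s$ is an equivalence by Whitehead's Theorem.
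\end{proof}
\end{prop}

\begin{cor}\label{cor:ff}
The functor $p^*\colon\Fun^\oplus(\A,\Sp)\to\Rep(\iota\A,\Sp)$ is fully faithful.
\begin{proof}
Consider the functors $F\colon\A\to\Sp$ for which $p_!p^*F\to F$ is an equivalence. They are closed under colimits and shifts. As $\Sigma^\infty_+$ commutes with $p_!$, they include $\Sigma^\infty_+F'$ for all $F'$ as in Proposition~\ref{prop:counit}. Since this applies to $F'=*$, they also include the reduced suspension spectra $\Sigma^\infty F'$. If $F$ is additive, the natural equivalence
\begin{equation*}
F\simeq\colim\nolimits_n\Sigma^{-n}\Sigma^\infty\big(\Omega^\infty\tau_{\ge1}\Sigma^nF\big)
\end{equation*}
shows that $F$ is among them. The claim follows by adjunction.
\end{proof}
\end{cor}

\subsection{Elementary matrices}
For $f\colon X\to Y$ we write $e(f)=\left(\begin{smallmatrix}1&0\\f&1\end{smallmatrix}\right)$ for the associated automorphism of $X\oplus Y$. We first use $e(\id)$ to separate the two variances.

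\begin{lemma}\label{lemma:orth}
Let $F_+\colon\A\to\Sp$ and $F_-\colon\A^\op\to\Sp$ be additive, and put $G_\pm=F_\pm p_\pm$. Then $\Map(G_+,G_-)$ and $\Map(G_-,G_+)$ are contractible.
\begin{proof}
Apply $\langle\iota(\blank)\rangle$ to the additive endofunctor $X\mapsto X\oplus X$ of $\A$ and its automorphism $e(\id)$. This gives an automorphism $u$ of the doubling functor $D$ of the symmetric monoidal quasi-category $\langle\iota\A\rangle$. For a representation $G$, the two maps $\id\Rightarrow D$ induce an equivalence $G\oplus G\simeq GD$, naturally in $G$. The lower left entry of $Gu$ is therefore an endomorphism $\eta_G$ of $G$, natural in $G\in\Rep(\iota\A,\Sp)$.

On each object $G_+u$ has the matrix $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, while $G_-u$ has the inverse transpose $\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)$. So $\eta_{G_+}$ is an equivalence and $\eta_{G_-}$ is objectwise null. By naturality, postcomposition with $\eta_{G_-}$ is a self-equivalence of $\Map(G_+,G_-)$. Hence this space agrees with $\Map(G_+,L)$, where $L$ is the limit of the tower $\cdots\to G_-\to G_-$ with all maps $\eta_{G_-}$. But $L$ vanishes objectwise. The other statement follows by replacing $\A$ with $\A^\op$.
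\end{proof}
\end{lemma}

Next we treat representations in abelian groups.

\begin{lemma}\label{lemma:discrete}
Every representation $G$ of $\iota\A$ in $\cat{Ab}$ is isomorphic to $F_+p_+\oplus F_-p_-$ for additive functors $F_+\colon\A\to\cat{Ab}$ and $F_-\colon\A^\op\to\cat{Ab}$.
\begin{proof}
By Proposition~\ref{prop:rep}, $G$ amounts to a strong symmetric monoidal functor from the groupoid of isomorphisms in $\h\A$ to $(\cat{Ab},\oplus)$. For $f\colon X\to Y$ in $\h\A$ write
\begin{equation*}
G(e(f))=\begin{pmatrix}a(f)&-b(f)\\c(f)&d(f)\end{pmatrix}
\end{equation*}
as an endomorphism of $GX\oplus GY$. For $f\colon X_i\to X_j$ let $e_{ji}(f)$ be the corresponding automorphism of $X_1\oplus X_2\oplus X_3$. Then $G(e_{ji}(f))$ is given by the above matrix on $GX_i\oplus GX_j$ and by the identity on the remaining summand. We now apply $G$ to relations between elementary matrices and compare entries.

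The automorphisms $e_{31}(f)$ and $e_{32}(g)$ commute, and the $(1,2)$-entry yields $b(f)c(g)=0$. Likewise $e_{21}(f)$ and $e_{31}(g)$ commute, and the $(2,3)$-entry yields $c(f)b(g)=0$. With this, $e(f)e(-f)=1=e(-f)e(f)$ shows that $a(f)$ and $d(f)$ are invertible.

For $X_2=X_3$ the product $e_{21}(f)e_{31}(f)$ is conjugate to $e_{21}(f)$ by an automorphism of $X_2\oplus X_3$. The $(1,1)$-entry yields $a(f)^2=a(f)$, whence $a(f)=1$. For $X_1=X_2$ the product $e_{31}(f)e_{32}(f)$ is conjugate to $e_{31}(f)$ by an automorphism of $X_1\oplus X_2$, which in the same way gives $d(f)=1$. Now $e(f+f')=e(f)e(f')$ shows that $b$ and $c$ are additive. The $(3,1)$- and $(1,3)$-entries of
\begin{equation*}
e_{32}(g)e_{21}(f)=e_{31}(gf)e_{21}(f)e_{32}(g)
\end{equation*}
give $c(gf)=c(g)c(f)$ and $b(gf)=b(f)b(g)$. For an isomorphism $g$ we have
\begin{equation*}
\begin{pmatrix}0&-g^{-1}\\g&0\end{pmatrix}=e_{21}(g)e_{12}(-g^{-1})e_{21}(g),
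\end{equation*}
and the $(2,1)$-entry yields
\begin{equation}\label{eq:iso}
G(g)=c(g)\big(1-c(\id)\big)+b(g^{-1})+c(g)=c(g)+b(g^{-1}).
\end{equation}
In particular $c(\id_X)$ and $b(\id_X)$ are complementary idempotents of $GX$. Their images $F_+X$ and $F_-X$ form a covariant and a contravariant additive functor via $c$ and $b$.

By (\ref{eq:iso}) the decomposition $GX=F_+X\oplus F_-X$ is natural for isomorphisms. It remains to check naturality for the maps $X\to X\oplus Z$ of $\langle\iota\A\rangle$. Let $j\colon GX\to G(X\oplus Z)$ be the induced map, and let $i\colon X\to X\oplus Z$ and $r\colon X\oplus Z\to X$ be the inclusion and projection. Both $e(i)$ and $e(r)$ act as $e(\id_X)$ on the two copies of $X$ and as the identity on $Z$. Hence $c(i)=j\,c(\id_X)$ and $b(r)=j\,b(\id_X)$, so $j=c(i)+b(r)$ as required.
\end{proof}
\end{lemma}

\subsection{The final reconstruction step}

\begin{thm}\label{thm:main}
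Let $\A,\B$ be additive quasi-categories, with $\B$ idempotent complete. Then $(F_+,F_-)\mapsto F_+p_+\oplus F_-p_-$ is an equivalence
\begin{equation}\label{eq:main}
\Fun^\oplus(\A,\B)\times\Fun^\oplus(\A^\op,\B)\to\Rep(\iota\A,\B).
\end{equation}
Consequently $(F_+,F_-)\mapsto\iota F_++\iota F_-$ is a natural equivalence
\begin{equation}\label{eq:main-core}
\iota\Fun^\oplus(\A,\B)\times\iota\Fun^\oplus(\A^\op,\B)\to\Map_{\CMon}(\iota\A,\iota\B).
\end{equation}
\begin{proof}
Let first $\B=\Sp$. Then (\ref{eq:main}) is fully faithful by Corollary~\ref{cor:ff}, applied to $\A$ and $\A^\op$, together with Lemma~\ref{lemma:orth}. Both sides are stable and have small limits and colimits, which are computed objectwise and hence preserved by (\ref{eq:main}). So its essential image is closed under limits, colimits, shifts, and extensions.

Objectwise Postnikov truncations of a representation $G$ are again representations. By Lemma~\ref{lemma:discrete} the essential image contains the representations concentrated in degree $0$. It therefore contains all $\tau_{[-m,n]}G$, and hence $G\simeq\lim_n\colim_m\tau_{[-m,n]}G$. This settles the case $\B=\Sp$.

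Applying $\Fun(\mathscr I,\blank)$ gives the case $\B=\Fun(\mathscr I,\Sp)$. A general $\B$ is by Remark~\ref{rk:yoneda} a full subcategory of such a quasi-category, closed under finite sums and retracts. Then $F_+p_+\oplus F_-p_-$ takes values in $\B$ if and only if $F_+$ and $F_-$ do, so (\ref{eq:main}) is an equivalence for $\B$ too. The second statement follows from Proposition~\ref{prop:rep} and the naturality of $p$.
\end{proof}
\end{thm}

\begin{rk}\label{rk:calculus}
We write $(f_+,f_-)$ for the preimage of $f$ under (\ref{eq:main-core}). As composition in $\CMon$ distributes over sums, we have
\begin{equation}\label{eq:composition}
(gf)_+\simeq g_+f_+\oplus g_-f_-^\op\qquad\text{and}\qquad(gf)_-\simeq g_+f_-\oplus g_-f_+^\op.
\end{equation}
Spaces of natural transformations are ends of mapping spaces. Hence for any two functors $\Phi,\Psi\colon\mathscr Y\to\cat{Add}$ the theorem yields an equivalence
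\begin{equation}\label{eq:families}
\Map(\Phi,\Psi)\times\Map(\Phi^\op,\Psi)\simeq\Map(\iota\Phi,\iota\Psi),
\end{equation}
where $\Phi^\op$ is the objectwise opposite. The rule (\ref{eq:composition}) remains valid in this setting.
\end{rk}

\begin{warn}\label{warn:unstable}
Additivity cannot be replaced by cocompleteness. Adjoining a base point is a cocontinuous functor from sets to pointed sets that becomes an equivalence after applying $\iota$.
\end{warn}

\section{Applications}

\subsection{Recovering a homotopy theory from its weak equivalences}

\begin{cor}\label{cor:reconstruct}
Let $\A,\B$ be additive, and let $f\colon\iota\A\to\iota\B$ be an equivalence of commutative monoids.
\begin{enumerate}
\item If $\A$ and $\B$ are idempotent complete, then there is a decomposition $\A\simeq\A_+\times\A_-$ such that $f$ is induced by an equivalence $\A_+\times\A_-^\op\to\B$.
\item If the idempotent completion of $\A$ is not a product of two non-zero factors, then $f$ is induced by an equivalence $\A\to\B$ or $\A^\op\to\B$.
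\end{enumerate}
\begin{proof}
For (1) let $g$ be inverse to $f$. By (\ref{eq:composition}) we have
\begin{equation*}
g_+f_+\oplus g_-f_-^\op\simeq\id,\qquad g_+f_-\simeq0,\qquad g_-f_+^\op\simeq0,
\end{equation*}
and the same with $f$ and $g$ exchanged. Let $\A_\pm\subset\A$ and $\B_\pm\subset\B$ be the full subcategories of objects killed by $f_\mp$ and $g_\mp$, respectively. Then $f_\pm$ takes values in $\B_\pm$, and $g_\pm$ takes values in $\A_\pm$.

The first relation shows that each object of $\A$ is a sum of an object of $\A_+$ and one of $\A_-$. It also shows that all mapping spaces between $\A_+$ and $\A_-$ are contractible, because $f_+$ and $f_-$ both induce the zero map on them. Thus $\A\simeq\A_+\times\A_-$, and likewise for $\B$. Finally $f_+,g_+$ restrict to inverse equivalences $\A_+\simeq\B_+$, and $f_-,g_-$ to inverse equivalences $\A_-^\op\simeq\B_-$.

For (2) note that the left hand side of (\ref{eq:main-core}) does not change if $\A$ is replaced by its idempotent completion. Hence $f$ and its inverse extend uniquely to the idempotent completions, and the extensions are again inverse to each other. By (1) the extension of $f$ comes from a covariant or a contravariant equivalence. As this agrees with $f$ on objects, it carries $\A$ onto $\B$.
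\end{proof}
\end{cor}

We call a cofibration category $\sC$ \emph{stable} if $\nerve_f(\sC)$ is stable.

\begin{cor}\label{cor:cof}
Let $\sC,\D$ be stable cofibration categories. Then $|w\sC|\simeq|w\D|$ as commutative monoids if and only if $\nerve_f(\sC)\simeq\A_+\times\A_-$ and $\nerve_f(\D)\simeq\A_+\times\A_-^\op$ for suitable stable quasi-categories $\A_\pm$.
\begin{proof}
Cocomplete quasi-categories are idempotent complete. So this follows from Theorem~\ref{thm:frames}-(2) and Corollary~\ref{cor:reconstruct}.
\end{proof}
\end{cor}

By the main theorem of \cite{lenz}, the homotopy prederivator of $\sC$ is that of $\nerve_f(\sC)$. It is therefore determined by $(w\sC,\amalg)$ to the same extent.

\begin{ex}
Let $R,R'$ be connective ring spectra such that $\pi_0R$ and $\pi_0R'$ have invariant basis number, and such that $\pi_0R$ has no central idempotents besides $0$ and $1$. If $\coprod_nB\textup{GL}_n(R)\simeq\coprod_nB\textup{GL}_n(R')$ as $E_\infty$-spaces, then $R'$ is equivalent to $R$ or $R^\op$ as a ring spectrum. To see this, apply Corollary~\ref{cor:reconstruct}-(2) to the finitely generated free modules and compare the endomorphisms of the modules of rank one.
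\end{ex}

\subsection{Stable enrichments are unique}
We now allow two-sided comparisons by applying (\ref{eq:families}) to representable functors.

\begin{thm}\label{thm:square}
\begin{enumerate}
\item For $\kappa>\omega$ the multiplication $\St_\kappa\otimes\St_\kappa\to\St_\kappa$ is an equivalence in $\PrL$.
\item The map of commutative algebras $\St_\omega\otimes\St_\omega\to\St_\omega\times\St_\omega$ given by $(\sC,\D)\mapsto(\sC\otimes\D,\,\sC\otimes\D^\op)$ is an equivalence.
\end{enumerate}
\begin{proof}
Put $\X=\St_\kappa$. By \cite[Proposition 4.8.1.17]{ha}, $\X\otimes\X$ is the quasi-category of limit preserving functors $\Phi\colon\X^\op\to\X$. Under this identification, maps from the image of $(\sC,\D)$ to $\Phi$ are maps $\D\to\Phi(\sC)$. We view $\X\otimes\X$ as a subcategory of $\Fun(\X^\op,\cat{Add})$. Set $h_{\sP}=\Fun^\kappa(\blank,\sP)$ and consider
\begin{equation*}
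H\colon\X\times\X\to\Fun(\X^\op,\cat{Add}),\qquad(\sP,\sQ)\mapsto h_{\sP}\times h_{\sQ}^\op.
\end{equation*}
The right adjoint of the functor in (1) is $H(\blank,0)$, and that of the functor in (2) is $H$.

We first show that $H$ is fully faithful. The functor to spaces underlying $\iota h_{\sP}$ is represented by $\sP$. So Proposition~\ref{prop:lift} and the Yoneda Lemma show that the composite
\begin{equation*}
\Map(\sP,\sP')\to\Map(h_{\sP},h_{\sP'})\xrightarrow{\ \iota\ }\Map(\iota h_{\sP},\iota h_{\sP'})
\end{equation*}
is an equivalence. By (\ref{eq:families}), the second map is the inclusion of the first factor into $\Map(h_{\sP},h_{\sP'})\times\Map(h_{\sP}^\op,h_{\sP'})$. It follows that the second factor is contractible and that both maps are equivalences. As $\Fun(\X^\op,\cat{Add})$ is semiadditive, this proves full faithfulness.

Now let $\Phi\colon\X^\op\to\X$ preserve limits. Then $\iota\Phi\colon\X^\op\to\sS$ preserves limits, so it is represented by some $\D$ \cite[Proposition 5.5.2.2]{htt}. Proposition~\ref{prop:lift} gives an equivalence $f\colon\iota\Phi\to\iota h_{\D}$ of functors to $\CMon$; let $g$ be its inverse. By (\ref{eq:composition}) the composite
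\begin{equation*}
\Phi\xrightarrow{(f_+,f_-^\op)}h_{\D}\times h_{\D}^\op\xrightarrow{g_+\oplus g_-}\Phi
\end{equation*}
is equivalent to the identity. Since $H$ is fully faithful and $\X\times\X$ is idempotent complete, we conclude that $\Phi\simeq H(\sP,\sQ)$ for some $\sP,\sQ$. This proves (2).

For (1) it remains to show that $\sQ=0$ if $\kappa>\omega$. As $\Phi(\one)\simeq\sP\times\sQ^\op$ has countable coproducts, $\sQ$ has countable products. Apply $\Phi$ to the map $\one\to\coprod_{\mathbb N}\one$ classifying the sum of the generators. The result is a morphism of $\X$, so $\bigoplus\colon\sQ^{\mathbb N}\to\sQ$ preserves countable products. The constant family at $X\in\sQ$ is the product of the families having a single entry $X$ and zeros elsewhere. Hence $\bigoplus_{\mathbb N}X\to\prod_{\mathbb N}X$ is an equivalence. Composing its inverse with the diagonal and the fold map gives $\sigma\colon X\to X$, and splitting off the first summand shows $\sigma=\id+\sigma$. Thus $X=0$.
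\end{proof}
\end{thm}

For an $\St_\omega$-module $\M$ we write $\M^\co$ for the same quasi-category with the action twisted by $\sC\mapsto\sC^\op$. This reverses the $2$-cells.

\begin{cor}\label{cor:automatic}
\begin{enumerate}
\item For $\kappa>\omega$ the forgetful functor $\textup{Mod}_{\St_\kappa}(\PrL)\to\PrL$ is fully faithful.
\item For presentable $\St_\omega$-modules $\M,\N$, taking objectwise products defines an equivalence
\begin{equation*}
\Fun^{\textup L}_{\St_\omega}(\M,\N)\times\Fun^{\textup L}_{\St_\omega}(\M^\co,\N)\simeq\Fun^{\textup L}(\M,\N).
\end{equation*}
\end{enumerate}
\begin{proof}
The first statement holds for every idempotent algebra \cite[Proposition 4.8.2.10]{ha}. For the second put $\X=\St_\omega$. Then
\begin{equation*}
\X\otimes\M\simeq(\X\otimes\X)\otimes_{\X}\M\simeq\M\times\M^\co
\end{equation*}
as modules over the left hand copy of $\X$. The claim follows from the free-forgetful adjunction, since finite products of presentable modules are also coproducts.
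\end{proof}
\end{cor}

\subsection{Unicity in the stable case}

\begin{cor}\label{cor:aut-stable}
\begin{enumerate}
\item For $\kappa>\omega$, evaluation at $\one$ identifies the space of autoequivalences of $\St_\kappa$ with the space of invertible objects of $\St_\kappa$.
\item The cocontinuous endofunctors of $\St_\omega$ are precisely the functors $\sC\mapsto(\sP\otimes\sC)\times(\sQ\otimes\sC^\op)$. The space of autoequivalences of $\St_\omega$ has two components, represented by the identity and $\sC\mapsto\sC^\op$. Each is equivalent to $B\textup{Pic}(\mathbb S)$.
\end{enumerate}
\begin{proof}
Corollary~\ref{cor:automatic} gives (1), and for $\M=\N=\St_\omega$ it identifies the cocontinuous endofunctors with the pairs $(\sP,\sQ)$. The unit $\one$ is not a product of two non-zero factors. So for an autoequivalence neither is its image $\sP\times\sQ$. Thus one of $\sP,\sQ$ vanishes, and the other one is invertible.

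By Antieau and Gepner \cite[Theorem 3.15 and Corollary 7.17]{ag}, the invertible objects of $\St_\omega$ are classified by the Brauer group of the sphere spectrum, and this group is trivial. It remains to note that the automorphisms of $\one$ are the invertible spectra.
\end{proof}
\end{cor}

We do not determine the invertible objects in (1).

For a commutative ring $k$ let $\cat{dg}_k$ be the quasi-category of $\Perf(k)$-modules in $\St_\omega$. It is the localization of the category of small dg categories over $k$ at the Morita equivalences \cite{cohn}. Its invertible objects are given by the derived Azumaya algebras \cite{toen-azumaya}.

\begin{cor}\label{cor:dg}
Let $k,l$ be commutative rings with connected spectrum, and let $\Phi\colon\cat{dg}_k\to\cat{dg}_l$ be an equivalence of quasi-categories. Then there are a ring isomorphism $\alpha\colon l\to k$ and an invertible $\B\in\cat{dg}_l$ such that $\Phi$ is equivalent to $\sC\mapsto\B\otimes_l\alpha^*\sC$ or to $\sC\mapsto\B\otimes_l\alpha^*\sC^\op$.
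\begin{proof}
Write $\Phi\simeq\Phi_+\times\Phi_-$ as in Corollary~\ref{cor:automatic}-(2). Since $\Perf(k)$ is not a product of two non-zero factors, one of $\Phi_\pm$ kills it. This functor is then zero, because $\Perf(k)$ generates $\cat{dg}_k$ under colimits and the action of $\St_\omega$. Passing to opposites is a linear equivalence $\cat{dg}_k^\co\simeq\cat{dg}_k$, so we may assume that $\Phi$ is $\St_\omega$-linear.

For a presentable $\St_\omega$-module $\M$, the identity of $\M$ has a monoidal stable quasi-category of linear endomorphisms. Let $Z(\M)$ be $\pi_0$ of the endomorphism ring of its unit. Linear cocontinuous endofunctors of $\cat{dg}_k$ are $\Perf(k\wedge k)$-modules \cite[Theorem 4.8.4.1]{ha}, with the identity corresponding to $\Perf(k)$. Hence $Z(\cat{dg}_k)$ is $\pi_0$ of the endomorphisms of $k$ as a module over $k\wedge_{k\wedge k}k$. This ring spectrum is connective with $\pi_0=k$, so evaluation at $\Perf(k)$ is an isomorphism $Z(\cat{dg}_k)\to k$. Its inverse is given by scalar multiplication. Thus $\Phi^{-1}$ induces a ring isomorphism $\alpha\colon l\cong Z(\cat{dg}_l)\cong Z(\cat{dg}_k)\cong k$.

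Put $\B=\Phi(\Perf(k))$. Then $\Psi=\Phi^{-1}(\B\otimes_l\blank)\colon\cat{dg}_l\to\cat{dg}_k$ is linear and cocontinuous, and it sends $\Perf(l)$ to $\Perf(k)$. By \cite[Section 4.8.5]{ha} it is the extension of scalars along an exact monoidal functor $\Perf(l)\to\Perf(k)$, and hence along the ring homomorphism $l\to k$ that this induces on endomorphisms of the units. This homomorphism lets a scalar act on $\B$ and then applies $\Phi^{-1}$, so it is $\alpha$. Therefore $\Psi$ is an equivalence with inverse $\alpha^*$. It follows that $\B$ is invertible and that $\Phi\simeq\B\otimes_l\alpha^*(\blank)$.
\end{proof}
\end{cor}

\section{Unicity in the unstable case}
In view of Warning~\ref{warn:unstable} the cocomplete case needs a different argument. Here posets are available again. We write $\textup P(I)$ for the quasi-category of presheaves of spaces on $I$, and we identify objects of a presentable $\sC$ with cocontinuous functors $\sS\to\sC$. A morphism of $\PrL$ is \emph{zero} if it factors through the zero object $*$.

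\begin{lemma}\label{lemma:spaces}
Every autoequivalence $\Phi$ of $\PrL$ satisfies $\Phi(\sS)\simeq\sS$.
\begin{proof}
If $\sC$ is a $0$-truncated object of $\PrL$, then $\iota\sC$ is discrete, so the swap of each $X\amalg X$ is homotopic to the identity. The two projections $\Map(X,Y)^2\to\Map(X,Y)$ are then homotopic, which means that $\sC$ is a poset. Thus the $0$-truncated objects are precisely the complete lattices. A complete lattice has at least as many endomorphisms as elements: send all non-initial elements to a given one. So $[1]$ is the only complete lattice with exactly two endomorphisms, and $\Phi([1])\simeq[1]$.

The truncation $t\colon\sS\to[1]$ lifts through every non-zero morphism $\sC\to[1]$, by choosing an object of $\sC$ over $1$. Hence $\Phi(t)$ has the same property, and in particular it lifts through $t$. We get a non-zero morphism $F\colon\Phi(\sS)\to\sS$. If $T$ is the terminal object of $\Phi(\sS)$, then $F(T)$ contains some point $z$. The functor $X\mapsto F(X)\times_{F(T)}\{z\}$ is cocontinuous and sends $T$ to a point. Therefore $\sS$ is a retract of $\Phi(\sS)$, i.e.~$\Phi^{-1}(\sS)$ is a retract of $\sS$.

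Let $i\colon\Phi^{-1}(\sS)\to\sS$ and $r\colon\sS\to\Phi^{-1}(\sS)$ satisfy $ri\simeq\id$. Then $ir\simeq K\times\blank$ for a non-empty space $K$. The equivalence $ri\simeq\id$ induces an equivalence $\mu\colon K\times K\to K$, which is homotopy associative by the interchange law. Cancelling $\mu$ gives $\mu\times\id\simeq\id\times\mu$, so $\mu$ is homotopic to both projections. Hence $K$ is contractible and $i$ is an equivalence.
\end{proof}
\end{lemma}

Since $\sS$ has no non-trivial automorphisms, we may identify $\Phi(\sS)$ with $\sS$. Each object $X\in\sC$ then gives an object $\Phi X\in\Phi(\sC)$, and this is a bijection on equivalence classes.

\begin{lemma}\label{lemma:interval}
Let $y_0\to y_1$ be the representables in $\textup P([1])$. There is an equivalence $\textup P([1])\to\Phi(\textup P([1]))$ sending $y_i$ to $\Phi y_i$ for $i=0,1$.
\begin{proof}
For a space $K$, the forgetful functor $\sS_{/K}\to\sS$ is the fold map $\colim_K\sS\to\sS$ in $\PrL$. It is therefore preserved by $\Phi$, naturally in $K$. For a morphism $F\colon\sC\to\sS$, the space of lifts through it is $\Map(F(T),K)$, where $T\in\sC$ is terminal. By the Yoneda Lemma, $F$ thus preserves the terminal object if and only if $\Phi(F)$ does.

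Call an object of $\sC$ \emph{pointlike} if it is sent to a point by all morphisms $\sC\to\sS$ that preserve the terminal object. By the above, $X$ is pointlike if and only if $\Phi X$ is. The two evaluation functors show that $y_1$ is the only pointlike object of $\textup P([1])$. So $\Phi y_1$ is the only pointlike object of $\Phi(\textup P([1]))$, which forces it to be terminal.

The unique map $\Phi y_0\to\Phi y_1$ is classified by a morphism $\alpha\colon\textup P([1])\to\Phi(\textup P([1]))$ with $\alpha y_i\simeq\Phi y_i$. Running the same argument for $\Phi^{-1}$ and then applying $\Phi$ gives a morphism $\beta$ in the other direction with $\beta\Phi y_i\simeq y_i$. As $\Map(y_0,y_1)$ is contractible, an endomorphism of $\textup P([1])$ fixing $y_0$ and $y_1$ is equivalent to the identity. This applies to $\beta\alpha$ and to $\Phi^{-1}(\alpha\beta)$.
\end{proof}
\end{lemma}

\begin{thm}\label{thm:unstable}
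The spaces of autoequivalences of $\PrL$ and of $\cat{QCAT}_!$ are contractible.
\begin{proof}
Let $\Phi$ be an autoequivalence of $\PrL$. The object $\textup P([n])$ is an iterated pushout of copies of $\textup P([1])$ along the vertices. So Lemma~\ref{lemma:interval} gives an equivalence $\textup P([n])\simeq\Phi(\textup P([n]))$ sending each representable $y_i$ to $\Phi y_i$. In particular the full subcategory $I_n\subset\Phi(\textup P([n]))$ spanned by the $\Phi y_i$ is the poset $[n]$.

The structure map of $\Phi(\textup P([\bullet]))$ belonging to $\theta\colon[m]\to[n]$ sends $\Phi y_i$ to $\Phi y_{\theta(i)}$. Hence the $I_n$ form the cosimplicial poset $[\bullet]$, and their inclusions extend to a cosimplicial equivalence $\textup P([\bullet])\simeq\Phi(\textup P([\bullet]))$. We obtain equivalences
\begin{equation*}
\Map([\bullet],\sC)\simeq\Map_{\PrL}(\textup P([\bullet]),\sC)\simeq\Map_{\PrL}(\textup P([\bullet]),\Phi\sC)\simeq\Map([\bullet],\Phi\sC)
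\end{equation*}
of Rezk nerves, natural in $\sC$. Thus $\Phi\simeq\id$.

By the Yoneda Lemma the automorphisms of the identity are those of the cosimplicial object $\textup P([\bullet])$. They preserve the representables, since these are the objects whose corepresented functors are cocontinuous. So they are the automorphisms of $[\bullet]$, which form a contractible space.

Finally let $\kappa$ be the cardinality of $\mathbf U$. By \cite[Proposition 5.1.4]{stefanich}, $\cat{QCAT}_!$ is $\kappa$-compactly generated and its $\kappa$-compact objects are the presentable quasi-categories. Hence it has the same space of autoequivalences as $\PrL$.
\end{proof}
\end{thm}

\begin{cor}
The space of equivalences from the homotopy theory of cofibration categories to $\cat{QCAT}_!$ is contractible. In particular every such equivalence agrees with $\nerve_f$ and respects homotopy prederivators.
\begin{proof}
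Combine Theorem~\ref{thm:unstable} with Theorem~\ref{thm:frames}-(1) and the main theorem of \cite{lenz}.
\end{proof}
\end{cor}

\begin{rk}
In the same way Pavlov's equivalence \cite{pavlov} between combinatorial model categories and presentable quasi-categories is the only one. Our argument uses terminal objects, so it does not cover quasi-categories that are merely finitely cocomplete.
\end{rk}

\frenchspacing
\begin{thebibliography}{GGN15}
\bibitem[AG14]{ag} B. Antieau and D. Gepner, \emph{Brauer groups and \'etale cohomology in derived algebraic geometry}, Geom. Topol. 18 (2014).
\bibitem[AGG15]{agg} D. Ara, M. Groth, and J. J. Guti\'errez, \emph{On autoequivalences of the $(\infty,1)$-category of $\infty$-operads}, Math. Z. 281 (2015).
\bibitem[Arl16]{arlin} K. Arlin, \emph{A higher Whitehead theorem and the embedding of quasicategories in prederivators}, arXiv:1612.06980.
\bibitem[BGT13]{bgt} A. J. Blumberg, D. Gepner, and G. Tabuada, \emph{A universal characterization of higher algebraic $K$-theory}, Geom. Topol. 17 (2013).
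\bibitem[BS21]{bsp} C. Barwick and C. Schommer-Pries, \emph{On the unicity of the theory of higher categories}, J. Amer. Math. Soc. 34 (2021).
\bibitem[Cis19]{cisinski} D.-C. Cisinski, \emph{Higher Categories and Homotopical Algebra}, Cambridge University Press, 2019.
\bibitem[Coh13]{cohn} L. Cohn, \emph{Differential graded categories are $k$-linear stable $\infty$-categories}, arXiv:1308.2587.
\bibitem[CSY21]{csy} S. Carmeli, T. M. Schlank, and L. Yanovski, \emph{Ambidexterity and height}, Adv. Math. 385 (2021).
\bibitem[Dja12]{djament} A. Djament, \emph{Sur l'homologie des groupes unitaires \`a coefficients polynomiaux}, J. $K$-Theory 10 (2012).
\bibitem[DM94]{dm} B. I. Dundas and R. McCarthy, \emph{Stable $K$-theory and topological Hochschild homology}, Ann. of Math. 140 (1994).
\bibitem[DV19]{dv} A. Djament and C. Vespa, \emph{Foncteurs faiblement polynomiaux}, Int. Math. Res. Not. (2019).
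\bibitem[GGN15]{ggn} D. Gepner, M. Groth, and T. Nikolaus, \emph{Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. 15 (2015).
\bibitem[GM83]{gm} I. Z. Golubchik and A. V. Mikhalev, \emph{Isomorphisms of the general linear group over an associative ring}, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1983).
\bibitem[Gra76]{grayson} D. Grayson, \emph{Higher algebraic $K$-theory II (after Daniel Quillen)}, in: Lecture Notes in Math. 551, Springer, 1976.
\bibitem[JT07]{jt} A. Joyal and M. Tierney, \emph{Quasi-categories vs Segal spaces}, Contemp. Math. 431 (2007).
\bibitem[KS17]{ks} K. Kapulkin and K. Szumi\l{}o, \emph{Quasicategories of frames of cofibration categories}, Appl. Categ. Structures 25 (2017).
\bibitem[Len18]{lenz} T. Lenz, \emph{Homotopy (pre)derivators of cofibration categories and quasicategories}, Algebr. Geom. Topol. 18 (2018), 3601--3646.
\bibitem[Lur09]{htt} J. Lurie, \emph{Higher Topos Theory}, Princeton University Press, 2009.
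\bibitem[Lur17]{ha} J. Lurie, \emph{Higher Algebra}, 2017.
\bibitem[Lur18]{sag} J. Lurie, \emph{Spectral Algebraic Geometry}, 2018.
\bibitem[MS76]{ms} D. McDuff and G. Segal, \emph{Homology fibrations and the ``group-completion'' theorem}, Invent. Math. 31 (1976).
\bibitem[Pav21]{pavlov} D. Pavlov, \emph{Combinatorial model categories are equivalent to presentable quasicategories}, arXiv:2110.04679.
\bibitem[RB06]{rb} A. R\u{a}dulescu-Banu, \emph{Cofibrations in homotopy theory}, arXiv:math/0610009.
\bibitem[Rez01]{rezk} C. Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. 353 (2001).
\bibitem[Sco00]{scorichenko} A. Scorichenko, \emph{Stable $K$-theory and functor homology over a ring}, PhD thesis, Northwestern University, 2000.
\bibitem[SS02]{ss} S. Schwede and B. Shipley, \emph{A uniqueness theorem for stable homotopy theory}, Math. Z. 239 (2002).
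\bibitem[Ste20]{stefanich} G. Stefanich, \emph{Presentable $(\infty,n)$-categories}, arXiv:2011.03035.
\bibitem[Szu17]{szumilo} K. Szumi\l{}o, \emph{Homotopy theory of cocomplete quasicategories}, Algebr. Geom. Topol. 17 (2017).
\bibitem[To\"e05]{toen} B. To\"en, \emph{Vers une axiomatisation de la th\'eorie des cat\'egories sup\'erieures}, $K$-Theory 34 (2005).
\bibitem[To\"e12]{toen-azumaya} B. To\"en, \emph{Derived Azumaya algebras and generators for twisted derived categories}, Invent. Math. 189 (2012).
\bibitem[Zel85]{zelmanov} E. I. Zelmanov, \emph{Isomorphisms of linear groups over an associative ring}, Sibirsk.~Mat.~Zh. 26 (1985).
\end{thebibliography}
\end{document}
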